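\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Hm}{\mathfrak H^{-1}}
\newcommand{\Hh}{\widehat{\mathfrak H}^{-1}}
\newcommand{\step}[1]{\medskip\noindent\emph{(Step #1)}}

\title{The random Conley--Zehnder Theorem for twist maps:
a short proof and a limit to its validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Pelayo and Rezakhanlou on random
symplectic twist maps: the existence of a stationary generating function, and
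the positive density of fixed points in the quasiperiodic case. The main tool is
one identity between differential forms. The regularity hypothesis of the second
theorem turns out to hold only for the identity map, so we also prove its
conclusion under a geometric hypothesis. An example shows that, in dimensions at
least $6$, smoothness and a Diophantine condition are not enough.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fixed points of symplectic maps: from periodic to random}
Conley and Zehnder \cite{CZ} proved Arnold's conjecture for tori: a Hamiltonian
diffeomorphism of $\T^{2d}$ has at least $2d+1$ fixed points. Its lift to
$\R^{2d}$ has a periodic displacement with mean zero, and its fixed points have
positive density. Following their work on the Poincar\'e--Birkhoff Theorem
\cite{PR18}, Pelayo and Rezakhanlou \cite{PR} asked what remains true if the
displacement is only a stationary random field.

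Their answer has two parts. The first, \cite[Theorem 3.4]{PR}, which they single
out as probably their hardest result, gives a twist map a stationary generating
function. The second says that a quasiperiodic twist map with zero mean
displacement almost surely has infinitely many fixed points. It is stated
informally as \cite[Theorem 2.5]{PR} and precisely as \cite[Theorem 5.2]{PR}.
Throughout, we refer to the arXiv version of \cite{PR}. We have not compared its
hypotheses with those of the journal version.

\subsection{Goal of this paper}
We prove both precise statements, using no result of \cite{PR}. The first is
strengthened to a necessary and sufficient condition.

The second needs a warning. As stated, it holds because its regularity hypothesis
forces the map to be the identity. Remark 5.3 and Example 3.6 of \cite{PR} suggest
that a weaker hypothesis was meant, one satisfied by smooth maps with Diophantine
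frequencies. We do not prove that version, or the informal one, because both are
false for $d\ge3$. The argument in \cite{PR} needs a nondegenerate fixed point,
and none need exist. We prove the conclusion whenever there is such a point, and
also whenever there is no unbounded continuum of fixed points. Whether these extra
hypotheses can be dropped for $d\le2$ is not decided here.

\subsection{Proof techniques, new and borrowed}
The proof of the first theorem in \cite{PR} uses three preparatory propositions,
the Maximal Ergodic Theorem and a six-step computation with minors. We replace
these by Proposition \ref{flux}: up to a rotation, the displacement and the
gradient of the action differ by the divergence of a bounded field. This is a
pointwise form of the classical relation between symplectic flux and the center of
mass on a torus \cite{Ba,CZ}. The spectral inversion of a gradient is standard,
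and is also used in \cite{PR}. For fixed points, a penalized maximum in the manner
of Ekeland \cite{Ek} replaces the Kac--Rice and coarea arguments. We do not
reprove the density formulas of \cite{PR}.

The closest precedent we know for the counterexample is Spradlin's almost periodic
function without a local minimum \cite{Sp}. Our construction adapts three
classical devices: pushing critical points to infinity on an open manifold
\cite{Hi}, summing Lyapunov functions \cite{Co}, and inserting plugs \cite{Wi}.

\subsection{Structure of the paper}
Section \ref{main} states the results. Sections \ref{gen} and \ref{qp} contain the
proofs of the two theorems. Section \ref{ex}, which those proofs do not use,
contains the counterexample.

\section{Main results}\label{main}

\subsection{Stationary twist maps}
Put $n=2d$ and $x=(q,p)$. Let $(\theta_x)_{x\in\R^n}$ be a measurable,
measure-preserving action on a standard probability space $(\Omega,\mathbb P)$.
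We consider maps
\[
\Phi_\om(x)=x+k(x,\om)=(Q,P),\qquad k(x,\om)=K(\theta_x\om).
\]
Such a map is \emph{twist} if $q\mapsto Q(q,p)$ is a diffeomorphism for every $p$.
Then $(Q,p)$ are global coordinates.

Write $\mathcal T_xf=f\circ\theta_x$ on $L^2(\mathbb P)$, and
$\mathcal T_x=\int e^{\mathrm ix\cdot\xi}E(\dd\xi)$ by Stone's theorem. Put
$\mu_f=\langle E(\cdot)f,f\rangle$ and $R_f(x)=\langle\mathcal T_xf,f\rangle$.
The following notions are those of \cite{PR}.

\begin{definition}
(i) Let $L(x)=|x|^{2-n}$ for $n>2$, and $L(x)=\log|x|$ for $n=2$. For
$f\in L^2(\mathbb P)$,
\[
f\in\Hm\iff\int|\xi|^{-2}\mu_f(\dd\xi)<\infty,\qquad
f\in\Hh\iff\int_{|x|\ge1}|LR_f|\,\dd x<\infty .
\]
A vector belongs to one of these classes if each of its components does.

(ii) A \emph{stationary generating function} is a function
$\hat w\in L^2(\mathbb P)$ such that, almost surely,
$W(Q,p)=Q\cdot p+\hat w(\theta_{(Q,p)}\om)$ satisfies $W_p=q$ and $W_Q=P$.
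\end{definition}

\begin{theorem}\label{A}
Suppose that the action is ergodic and that, almost surely, $\Phi_\om$ is a $C^2$
symplectic twist diffeomorphism with $k$ and $Dk$ bounded.
\begin{itemize}
\item[(i)] A stationary generating function exists if and only if $K\in\Hm$.
There is then exactly one with mean zero.
\item[(ii)] If $K\in\Hh$, then $K\in\Hm$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 3.4]{PR}, which assumes $K\in\Hh$, $\mathbb EK=0$ and
$\mathbb E\sup|Dk|^d<\infty$. Ergodicity is not repeated in that statement, but
its proof uses it, and uniqueness fails without it.

\subsection{The quasiperiodic case}
Here $\Omega=\T^N$ with Lebesgue measure, and $\theta_x\om=\om+Ax$ for an
$N\times n$ matrix $A$. We call $A$ \emph{irrational} if $mA\ne0$ for all nonzero
$m\in\Z^N$. This is equivalent to ergodicity, and to the density of every orbit.

\begin{theorem}\label{B}
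Suppose that $K\in C^1(\T^N,\R^n)$, that $\int K=0$, and that every $\Phi_\om$ is
a $C^2$ symplectic twist diffeomorphism. Assume one of the following:
\begin{itemize}
\item[(a)] $K\in\Hh$;
\item[(b)] $A$ is irrational, and some $\Phi_\om$ has a fixed point at which
$Dk$ is invertible;
\item[(c)] $A$ is irrational, and no $\Phi_\om$ has an unbounded connected set of
fixed points.
\end{itemize}
Then there is $r>0$ such that, for every $\om$, every ball of radius $r$ contains
a fixed point of $\Phi_\om$. In case {\rm(a)}, in fact, $K=0$.
\end{theorem}

Case (a) is \cite[Theorem 5.2]{PR}. Cases (b) and (c) need no condition on small
divisors. The next result shows that $\Hh$ cannot be replaced by $\Hm$ in (a).

\begin{theorem}\label{C}
For each $d\ge3$ there are a matrix $A$, with $|mA|\ge c/|m|$ for all nonzero
$m\in\Z^N$, and a function $H\in C^\infty(\T^N)$ with the following property.
For every small $\e>0$, the time-one maps $\Phi_\om$ of the Hamiltonians
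$\e H(\om+Ax)$ are twist maps with $K\in C^\infty\cap\Hm$ and $\int K=0$, and
$\Phi_\om$ has no fixed point for almost every $\om$.
\end{theorem}

\section{Existence of stationary generating functions}\label{gen}

Write $k=(a,b)$, $Jk=(b,-a)$, and
\[
\sigma=\sum_i\dd p_i\wedge\dd q_i,\qquad\lambda=b\cdot\dd q-a\cdot\dd p .
\]
Since $0=\Phi^*\sigma-\sigma=\dd(\lambda+b\cdot\dd a)$, there is a unique
function $u$, the \emph{action}, with $u(0)=0$ and
\begin{equation}\label{action}
\dd u=\lambda+b\cdot\dd a=b\cdot\dd Q-a\cdot\dd p .
\end{equation}
Its gradient is stationary, say $\nabla u(x,\om)=g(\theta_x\om)$. Hence
\begin{equation}\label{cocycle}
u(x+y,\om)=u(x,\om)+u(y,\theta_x\om).
\end{equation}

\begin{proposition}\label{flux}
For every $C^2$ symplectic map of $\R^n$,
\begin{equation}\label{id}
\nabla u=Jk+\operatorname{div}T,
\end{equation}
where the entries of the matrix $T$ are universal polynomials in $k$ and $Dk$.
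\end{proposition}

\begin{proof}
For a $2$-form $\gamma$ write $\gamma^{[m]}=\gamma^m/m!$. Let $\Sigma$ be the
pullback of $\sigma$ to $\R^n\times[0,1]$ under $(x,t)\mapsto x+tk(x)$. By
\eqref{action},
\[
\Sigma=\sigma+\dd\big(t\lambda+tb\cdot\dd(ta)\big)=\Sigma_0+\dd\nu,
\]
where
\[
\Sigma_0=\sigma+\dd(t^2)\wedge\dd u,\qquad
\nu=(t-t^2)\lambda+t\,(a\cdot b)\,\dd t .
\]
Therefore
\[
\Sigma^{[d]}=\sigma^{[d]}+\dd(t^2)\wedge\dd u\wedge\sigma^{[d-1]}+\dd\nu\wedge\Pi,
\qquad\Pi=\frac1{d!}\sum_{i=0}^{d-1}\Sigma^i\wedge\Sigma_0^{d-1-i},
\]
and $\Pi$ is closed. The form $\dd x_j\wedge\sigma^{[d]}$ vanishes on $\R^n$, so
its pullback $\dd(x_j+tk_j)\wedge\Sigma^{[d]}$ vanishes too. This reads
\begin{equation}\label{Xi}
\dd(t^2)\wedge\dd x_j\wedge\dd u\wedge\sigma^{[d-1]}=\dd\Xi,\qquad
\Xi=tk_j\Sigma^{[d]}-\dd x_j\wedge\nu\wedge\Pi .
\end{equation}
Write $\Xi=\Xi_t+\dd t\wedge\Xi'_t$, with $\Xi_t$ and $\Xi'_t$ forms on $\R^n$.
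As $\nu$ restricts to zero at $t=0$ and $t=1$, we have $\Xi_0=0$ and
$\Xi_1=k_j\sigma^{[d]}$. Integrating \eqref{Xi} in $t$ gives
\[
\dd x_j\wedge\dd u\wedge\sigma^{[d-1]}=k_j\sigma^{[d]}-\dd\int_0^1\Xi'_t\,\dd t .
\]
The left side is $u_{q_i}\sigma^{[d]}$ for $x_j=p_i$, and $-u_{p_i}\sigma^{[d]}$
for $x_j=q_i$. The coefficients of $\Xi$ are polynomials in $t$, $k$ and $Dk$.
This proves \eqref{id}.
\end{proof}

\subsection*{Proof of Theorem \ref{A}}
The suprema of $|k|$ and $|Dk|$ are invariant, hence almost surely constant. So
$K$, $g$ and $\hat T(\om)=T(0,\om)$ are bounded. Integrating \eqref{id} and the
symmetry of $D^2u$ against test functions gives
\begin{equation}\label{spec}
E(\dd\xi)(g-JK)=\mathrm i\,E(\dd\xi)\hat T\xi,\qquad
\xi_iE(\dd\xi)g_j=\xi_jE(\dd\xi)g_i .
\end{equation}
By the first relation, $g-JK\in\Hm$. Thus $K\in\Hm$ if and only if $g\in\Hm$.

\step1 If $g\in\Hm$, then
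\[
\hat u=-\mathrm i\sum_j\int\xi_j|\xi|^{-2}E(\dd\xi)g_j
\]
is a real element of $L^2(\mathbb P)$. By the second relation in \eqref{spec},
$\mathrm i\xi E(\dd\xi)\hat u=E(\dd\xi)g$. So for each $x$, almost surely,
\begin{equation}\label{cob}
\hat u(\theta_x\om)-\hat u(\om)
=\int_0^1x\cdot g(\theta_{sx}\om)\,\dd s=u(x,\om).
\end{equation}
By Fubini's theorem, $x\mapsto\hat u(\theta_x\om)-u(x,\om)$ is almost surely
essentially constant. Redefine $\hat u(\om)$ to be this constant. By
\eqref{cocycle}, \eqref{cob} then holds for all $x$, on an invariant set of full
measure.

Define $w$ by
\begin{equation}\label{w}
w(Q(x),p,\om)=\hat u(\theta_x\om).
\end{equation}
The coordinate change $x\mapsto(Q(x),p)$ is equivariant under translations, so
$w(y,\om)=\hat w(\theta_y\om)$ with $\hat w=w(0,\cdot)$. Also
$|\hat w-\hat u|\le\|K\|_\infty\|g\|_\infty$, so $\hat w\in L^2(\mathbb P)$. By
\eqref{action}, $w_Q=P-p$ and $w_p=q-Q$, so $\hat w$ is a stationary generating
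function. Any two differ by an invariant function, hence by a constant.

Conversely, given a stationary generating function, \eqref{w} defines $\hat u$ at
bounded distance from it, and \eqref{cob} holds. Then
$\mu_{g_j}=\xi_j^2\mu_{\hat u}$, so $g\in\Hm$. This proves (i).

\step2 Let $f\in\Hh$ be a component of $K$, and let $p_t$ be the heat kernel. Then
\begin{equation}\label{heat}
\int|\xi|^{-2}\mu_f(\dd\xi)=\int_0^\infty\!\!\int e^{-t|\xi|^2}\mu_f(\dd\xi)\,\dd t
\le\|f\|_2^2+\int_1^\infty\!\!\int p_tR_f\,\dd x\,\dd t .
\end{equation}
For $n>2$ this is finite, since $\int_0^\infty p_t\,\dd t$ is a multiple of $L$.

For $n=2$, $R_f$ is integrable. If $\int R_f=0$, we may replace $p_t(x)$ in
\eqref{heat} by $p_t(x)-p_t(0)$, and conclude from
$\int_1^\infty|p_t(x)-p_t(0)|\,\dd t\le c\log(2+|x|)$.

To see that $\int R_f=0$, take $\psi\in C_c^\infty(\R^2)$ and pair \eqref{id} with
the divergence-free field $r^{-1}(\psi_p,-\psi_q)(x/r)$. We find that
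\[
r^{-1}\!\int\psi_q(x/r)\,a(x)\,\dd x+r^{-1}\!\int\psi_p(x/r)\,b(x)\,\dd x
\]
is a sum of terms $r^{-2}\int\chi(x/r)T_{ij}(x)\,\dd x$ with $\int\chi=0$. These
tend to $0$ in $L^2(\mathbb P)$ as $r\to\infty$, by the Mean Ergodic Theorem. The
second moments of the two displayed terms therefore have the same limit:
\[
\|\psi_q\|_2^2\int R_{K_1}=\|\psi_p\|_2^2\int R_{K_2}.
\]
The ratio $\|\psi_q\|_2/\|\psi_p\|_2$ is arbitrary, so both integrals vanish.
This proves (ii).\qed

\section{Fixed points in the case of quasiperiodic maps}\label{qp}

\subsection*{Proof of Theorem \ref{B}}
\emph{(Step 1)} Assume (a). If a component $f$ of $K$ is nonzero, then $|R_f|$ is
continuous, quasiperiodic and positive at $0$. So it has a positive mean value,
and the integral of $|LR_f|$ over $\{r\le|x|\le2r\}$ is at least $cr^2$ for large
$r$. This contradicts (a). Hence $K=0$, and every point is fixed.

\step2 In the other cases it suffices to find a nonempty open set $O\subset\T^N$
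and a bounded set $V\subset\R^n$ such that $\Phi_\om$ has a fixed point in $V$ for
all $\om\in O$. Indeed, orbits are dense, so finitely many sets $\theta_{-y_i}O$
cover $\T^N$. For any $\om$ and $x$, some $\theta_{x+y_i}\om$ lies in $O$, and then
$\Phi_\om$ has a fixed point in $x+y_i+V$. In case (b), the Implicit Function
Theorem provides $O$ and $V$.

\step3 Assume (c). Since $(Q,p)$ are coordinates, \eqref{action} shows that the
fixed points of $\Phi_\om$ are exactly the critical points of $u(\cdot,\om)$.
Since $g$ is continuous, $u$ is jointly continuous, and Lipschitz in $x$.

Fix $\om$, and let $\varphi_r$ be a mollifier of scale $r$. By \eqref{id},
\[
\nabla(\varphi_r*u)=J\varphi_r*k+O(1/r).
\]
This tends to $0$ uniformly as $r\to\infty$, by equidistribution and $\int K=0$.
For each $r$ the function $u-\varphi_r*u$ is bounded, so $u(x,\om)=o(|x|)$.

Hence $u(x,\om)-\e|x|$ attains its maximum, at $x_\e$ say. By \eqref{cocycle},
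$u(y,\theta_{x_\e}\om)\le\e|y|$ for all $y$. A limit point $\om_*$ of
$\theta_{x_\e}\om$ as $\e\to0$ satisfies
\[
u(y,\om_*)\le0=u(0,\om_*)\qquad\text{for all }y .
\]
The closed set $M=\{u(\cdot,\om_*)=0\}$ consists of fixed points, so by (c) its
component containing $0$ is compact. A compact component of a closed subset of
$\R^n$ has a bounded open neighborhood $V$ whose boundary misses that subset. Thus
$\max_{\partial V}u(\cdot,\om)<0=u(0,\om)$ for $\om=\om_*$, and so for all $\om$ in
a neighborhood $O$ of $\om_*$. For these $\om$, the action has a local maximum in
$V$.\qed

\begin{remark}
Step 1 also proves the Hamiltonian statement \cite[Theorem 6.2]{PR}. Its
hypothesis (6.4) says that $L$ times a nonnegative quasiperiodic function is
integrable, and that function is positive at $0$ unless $\nabla H=0$.
\end{remark}

\section{A quasiperiodic Hamiltonian ODE with no $1$-periodic orbit}\label{ex}

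We build a function whose critical points are saddles, apart from a negligible
set, and then send the saddles to infinity.

Let $\mathbf e=(1,\sqrt2)$, and let $\R^2$ act on $Y=\T^2\times\T^2$ by
$\om+y=(\om_1+y_1\mathbf e,\om_2+y_2\mathbf e)$. The orbits are called
\emph{leaves}. In a product of copies of $Y$, $\T$ and $\R$, the leaves are the
products of such orbits with the other factors. \emph{In this section, gradients,
critical points and paths are taken along leaves.} A set is \emph{negligible} if
the leaves meeting it form a null set. We write $B_r\subset\R^2$ for the open disc
of radius $r$ about $0$.

Let $\ell:Y\to\T^2$ record the first coordinate of each factor, so that
$\ell(\om+y)=\ell(\om)+y$. Put $C=\{4\ell=0\}$, a union of sixteen $2$-tori
transverse to the leaves. For a Borel set $C'\subset C$ we have
$|C'+B_r|\le\pi r^2\operatorname{area}(C')$.

\begin{proposition}\label{flat}
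Let $\mathcal V\subset\R$ be finite. Let $f_1,f_2$ be continuous functions on a
manifold, with $f_i$ smooth off $f_i^{-1}(\mathcal V)$. There is a smooth
$\phi:\R\to\R$, with $\phi'>0$ off $\mathcal V$ and $\phi'=1$ near $\pm\infty$,
such that both $\phi\circ f_i$ are smooth.
\end{proposition}

\begin{proof}
Take smooth nondecreasing functions $\phi_j$, $j\ge0$, each locally constant near
$\mathcal V$, such that the sets $\{\phi_j'>0\}$ cover $\R\setminus\mathcal V$.
Arrange that $\phi_0'=1$ and $\phi_j'=0$, $j\ge1$, outside a fixed interval. Each
$\phi_j\circ f_i$ is smooth. Put $\phi=\phi_0+\sum_{j\ge1}\e_j\phi_j$, with
$\e_j>0$ decreasing so fast that the series for $\phi$ and for $\phi\circ f_i$
converge in $C^\infty_{\rm loc}$.
\end{proof}

\begin{proposition}\label{escape}
There are a compact negligible set $Z\subset Y$ and a smooth path
$(\Psi_t)_{t\ge0}$ of diffeomorphisms of $Y$ preserving each leaf, with
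$\Psi_0=\mathrm{id}$, such that every $\om\notin Z$ has a neighborhood on which,
for large $t$, $\Psi_t$ is independent of $t$ and takes no value in $C$.
\end{proposition}

\begin{proof}
For an open disc $D\subset\T^2$ put $N_D=\{\om_1\in D\}\cup\{\om_2\in D\}$. If
$D'\subset D$, then every point of $N_D$ is joined to $N_{D'}$ by a path in $N_D$:
move the other coordinate. Also $|\overline{N_{D'}}+B_1|\to0$ as $D'$ shrinks.

We construct discs $D_m$, open sets $Y=U_0\supset U_1\supset\cdots$, and $\Psi_t$,
of the form $\om\mapsto\om+y_t(\om)$ with $y_t$ smooth, such that:
\begin{itemize}
\item[(1)] $N_{D_m}\subset U_m$, and each point of $\Psi_m^{-1}(C)$ is joined to
$N_{D_m}$ by a path in $U_m$;
\item[(2)] $|\overline{U_m}+B_1|\le2^{-m}$;
\item[(3)] $\Psi_t=\Psi_m$ off $U_m$ for $m\le t\le m+1$.
\end{itemize}
Then $Z=\bigcap_m\overline{U_m}$ has the required properties. Any disc serves as
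$D_0$.

Given stage $m$, choose $D_{m+1}\subset D_m$ with
$|\overline{N_{D_{m+1}}}+B_1|\le2^{-m-2}$. Put $U=\Psi_m(U_m)$ and
$N=\Psi_m(N_{D_{m+1}})$. Each point of $C$ is joined to $N$ by a path in $U$. By
compactness, we can tile $C$ by finitely many closed squares $C_i$ and find smooth
$\gamma_i:[0,1]\to\R^2$ with
\[
\gamma_i(0)=0,\qquad C_i+\gamma_i(t)\subset U,\qquad C_i+\gamma_i(1)\subset N .
\]
Replace $\gamma_i(t)$ by $\gamma_i(t)+ta_i$ with small generic $a_i\in\R^2$. Then
$\gamma_i(t)-\gamma_j(t)\notin\frac14\Z^2$ for $i\ne j$ and $t>0$, because this
only requires $a_i-a_j$ to avoid countably many curves. Fix
$R>\max_{i,t}|\dot\gamma_i(t)|$.

Let $C_i'$ be a slightly smaller closed square in the interior of $C_i$, and put
$C'=C\setminus\bigcup_iC_i'$. The compact sets
$\{(t,c+\gamma_i(t)):c\in C_i',\ 0\le t\le1\}$ are disjoint, as one sees by
applying $\ell$. Choose cutoffs $0\le\chi_i\le1$, equal to $1$ on these sets, with
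disjoint supports in $[0,1]\times U$. Let $F_t$ be the flow of
$\sum_i\chi_i(t,\cdot)\dot\gamma_i(t)$ along the leaves. It is the identity off
$U$, has speed less than $R$, and satisfies $F_1(C_i')\subset N$. Define
\[
\Psi_{m+t}=F_t^{-1}\circ\Psi_m,\qquad
U_{m+1}=N_{D_{m+1}}\cup\Psi_m^{-1}\big(U\cap(C'+B_R)\big),
\]
with time reparametrized so that the path is constant near its ends.

Property (3) is clear. For (1), note that
$\Psi_{m+1}^{-1}(C)=\Psi_m^{-1}(F_1(C))$. If $c\in C'\cap C_i$, then $F_1(c)$ is
joined to $N$ inside $U\cap(c+B_R)$: go back along $F_t(c)$, and then along
$c+\gamma_i$. For (2), let $R'$ bound the displacement of $\Psi_m$. Then
\[
|\overline{U_{m+1}}+B_1|\le2^{-m-2}+\pi(R+R'+2)^2\operatorname{area}(\overline{C'}).
\]
Since $R$ and $R'$ do not depend on the squares $C_i'$, we can make the last term
less than $2^{-m-2}$.
\end{proof}

\begin{proposition}\label{plug}
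There is a smooth function $G(z,\om)$ on $\R^2\times Y$, equal to $z_1z_2$ for
large $|z|$, all of whose critical points lie in $\R^2\times Z$.
\end{proposition}

\begin{proof}
\emph{(Step 1)} Put $s_i=\sin2\pi\ell_i(\om)$, $s=s_1s_2$, and
$f_0=z_1z_2+3s-s^3$. At a critical point of $f_0$ we have $z=0$, and either
$s=\pm1$ or $s_1=s_2=0$. Hence $\om\in C$, and the critical value lies in
$\mathcal V=\{0,\pm2\}$. Define maps $\zeta_c:Y\to\R^2$ by
\[
\zeta_2=(1-s)\,(1,s+2),\qquad\zeta_{-2}=(1+s)\,(1,s-2),\qquad
\zeta_0=\big(s_1,(s^2-3)s_2\big).
\]
Then $f_0=c$ on the graph of $\zeta_c$, and this graph contains all critical
points of value $c$.

Choose $\delta>0$ so that the three tubes $|z-\zeta_c(\om)|\le2\delta$ are
disjoint. In each tube use the coordinates $(z',\om)$, with $z'=z-\zeta_c(\om)$.
Let $t(r)\ge0$ be smooth for $r>0$, zero for $r\ge\delta$, and tend to $\infty$ as
$r\to0$. Put $f=f_0$ off the tubes, and in the tubes put
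\[
f(z',\om)=f_0\big(z',\Psi_{t(|z'|)}(\om)\big)\quad(z'\ne0),\qquad f(0,\om)=c .
\]
Then $f$ is continuous. Let $Z'$ be the union of the three graphs over $Z$. Off
$Z'$, by Proposition \ref{escape}, $f$ is locally the composition of $f_0$ with a
leaf-preserving diffeomorphism whose image avoids the critical points of $f_0$. So
$f$ is smooth off $Z'$, with $\nabla f\ne0$ there.

\step2 Choose a smooth function $0\le\eta<1$ that vanishes exactly on $Z'$, equals
a constant $\eta_0$ for large $|z|$, and satisfies $|\nabla\eta|<|\nabla f|$ off
$Z'$. A sum, with small coefficients, of cutoffs that vanish near $Z'$ and equal
$1$ outside a fixed compact set will do. Apply Proposition \ref{flat} to
$f\pm\eta$, and put
\[
G_1=\tfrac12\big(\phi(f+\eta)+\phi(f-\eta)\big).
\]
This function is smooth. Off $Z'$, the numbers $f\pm\eta$ are not both in
$\mathcal V$, and $\nabla f\cdot\nabla(f\pm\eta)>0$. Hence
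$\nabla f\cdot\nabla G_1>0$ off $Z'$.

\step3 The function $G_1-z_1z_2$ is bounded. For large $|z|$, the vector field
$X=z_2\partial_{z_1}+z_1\partial_{z_2}$ satisfies
\[
XG_1=\tfrac12\big(\phi'(f+\eta_0)+\phi'(f-\eta_0)\big)|z|^2\ge c_0|z|^2
\]
for some $0<c_0\le1$. Let $0\le\chi\le1$ be a compactly supported cutoff equal to
$1$ on $B_1$, and put $G=z_1z_2+\chi(z/R)(G_1-z_1z_2)$. For $|z|\ge R$ we have
$XG\ge c_0|z|^2-O(1)$, which is positive if $R$ is large.
\end{proof}

\begin{proposition}\label{ridge}
There is a smooth function $h(\om,\tau)$ on $Y\times\T$, with $0\le h<1$, such
that $\{h=0\}$ is negligible and $h_{\tau\tau}<0$ at every critical point where
$h>0$.
\end{proposition}

\begin{proof}
Take a smooth $\beta:\T^2\to[0,\frac1{10}]$ vanishing only at $0$, and put
$\beta_i=\beta(\om_i)$. For $j\ge1$, let $\rho_j\ge0$ be a nonzero bump function
supported in $\{6\beta<2^{-j-1}\}$, and put
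$\psi_j=\int_0^{T_j}(T_j-t)\rho_j(\cdot+t\mathbf e)\,\dd t$. Then
\[
\partial_{\mathbf e}\psi_j=\int_0^{T_j}\rho_j(\cdot+t\mathbf e)\,\dd t-T_j\rho_j .
\]
Since every orbit is dense, this is positive on $\{6\beta\ge2^{-j-1}\}$ for large
$T_j$. Let $\chi_j\ge0$ be smooth, and positive exactly on $(2^{-j-1},2^{-j+1})$.
For small enough $\e_j>0$, the functions
\[
\alpha_1=\beta_1+\sum_j\e_j\chi_j(\beta_1)\psi_j(\om_2),\qquad
\alpha_2(\om_1,\om_2)=\alpha_1(\om_2,\om_1)
\]
are smooth and satisfy $\beta_i\le\alpha_i\le2\beta_i$. Moreover
$\partial_{y_2}\alpha_1>0$ whenever $0<\beta_1\le6\beta_2$. So $\alpha_1>3\alpha_2$
at every critical point of $\alpha_1$ with $\alpha_1>0$, and symmetrically for
$\alpha_2$. Put
\[
h=t\alpha_1+(1-t)\alpha_2+\tfrac12t(1-t)(\alpha_1+\alpha_2),\qquad t=\cos^2\pi\tau .
\]
Then $0\le h<1$, and $h$ vanishes only where $\om_1=0$ or $\om_2=0$.

Consider a critical point with $h>0$. If $0<t<1$, then $h_t=0$ and
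$h_{\tau\tau}=-(\alpha_1+\alpha_2)t_\tau^2<0$. If $t=1$, then $\om$ is critical for
$\alpha_1$, so $h_t=\frac12(\alpha_1-3\alpha_2)>0$ and
$h_{\tau\tau}=h_tt_{\tau\tau}<0$. The case $t=0$ is symmetric.
\end{proof}

\subsection*{Proof of Theorem \ref{C}}
\emph{(Step 1)} On $Y\times\T\times\T$ put $w_0=(1-h(\om,\tau))\cos2\pi v$. At a
critical point of $w_0$, we have $v\in\{0,\frac12\}$ and $(\om,\tau)$ is critical
for $h$. The set $\{|w_0|=1\}$ is negligible. By Proposition \ref{ridge}, the
other critical points lie in $S\times\{0,\frac12\}$, where
\[
S=\{h>0,\ h_\tau=0,\ h_{\tau\tau}<0\}.
\]
This hypersurface is locally a graph over $Y$, from which it inherits leaves. On a
tubular neighborhood of $S\times\{0\}$ inside $\{|v|<\frac14\}$ we have smooth
coordinates $(m,z)$, where $m=(\om,\tau_m)\in S$ and
\[
z_{1,2}=\operatorname{sgn}(\tau-\tau_m)\sqrt{h(m)-h(\om,\tau)}
\pm\sqrt{2(1-h(\om,\tau))}\,\sin\pi v .
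\]
In these coordinates $w_0=1-h(m)+z_1z_2$.

\step2 The critical set of $h|_S$ is that of $h$ in $\{h>0\}$, so it is closed in
$\{h>0\}$. Choose a smooth $\rho:S\to[0,1]$, equal to $1$ near this set, whose
support is closed in $\{h>0\}$. Let $\Gamma=G-z_1z_2$, which is supported in
$\{|z|\le R\}$ for some $R$. With $\om'$ in a second copy of $Y$, put
\[
w_1=w_0+\rho(m)\,\kappa(m)^2\,\Gamma\big(z/\kappa(m),\om'\big).
\]
Here the smooth function $\kappa:S\to(0,\infty)$ is chosen so that:
\begin{itemize}
\item[(1)] the discs $|z|\le2R\kappa(m)$ lie in the tubular neighborhood;
\item[(2)] $\kappa^2(R^2+\sup|\Gamma|)\le h/4$ on $S$;
\item[(3)] $|\nabla_m(w_1-w_0)|<|\nabla h(m)|$ wherever $\rho(m)<1$.
\end{itemize}
The left side of (3) is $O(\kappa^2|\nabla\rho|+\kappa|\nabla\kappa|)$, and
$\nabla h\ne0$ on the closure of $\{\rho<1\}$ in $S$. So all three conditions hold
if $\kappa+|\nabla\kappa|$ lies below a suitable positive continuous function. A
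locally finite sum of bump functions with small coefficients achieves this.

Make the same change near $v=\frac12$, so that $w_1(v+\frac12)=-w_1(v)$, and put
$w_1=w_0$ elsewhere. By (2) and the choice of $\rho$, the support of $w_1-w_0$ is
closed in $\{|w_0|<1\}$, and $|w_1-w_0|\le\frac12(1-|w_0|)$. Thus $w_1$ is
continuous on $Y\times\T^2\times Y=\T^{10}$, and smooth off the negligible set
$\{|w_1|=1\}=\{|w_0|=1\}$.

Where $\rho(m)<1$, there is no critical point, by (3). Where $\rho(m)=1$,
\[
w_1=1-h(m)+\kappa^2G(z/\kappa,\om'),
\]
so a critical point has $\om'\in Z$. Apply Proposition \ref{flat} with
$\mathcal V=\{\pm1\}$. Then $H=\phi\circ w_1$ is smooth on $\T^{10}$, and its
critical set is negligible. The leaves have dimension $6$. For $d>3$, add
$\sum_i\cos2\pi x_i$ in $2d-6$ further periodic variables.

\step3 The leaves are the orbits of $\om\mapsto\om+Ax$, where $A$ is block
diagonal with blocks $\mathbf e$ and $1$. So $|mA|\ge c/|m|$. For small $\e$, the
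flow $\varphi_t$ of $\e H(\om+Ax)$ satisfies $\|D\varphi_t-I\|\le\frac12$ for
$0\le t\le1$. Hence $\Phi_\om=\varphi_1$ is twist. Along an orbit we have
$\dot x(t)=D\varphi_t\,\dot x(0)$, so
\[
|\Phi_\om(x)-x-\dot x(0)|\le\tfrac12|\dot x(0)|,\qquad x=x(0).
\]
Every fixed point is therefore a critical point of $H(\om+Ax)$, and for almost
every $\om$ there is none.

Finally, let $\nabla_\om$ be the full gradient on $\T^N$. The function
$K(\om)=\Phi_\om(0)$ is smooth. It is the time integral of $\e JA^*\nabla_\om H$
along the flow of the divergence-free field $\e AJA^*\nabla_\om H$, so $\int K=0$.
Its Fourier coefficients decay rapidly, so $\sum_{m\ne0}|K_m|^2|mA|^{-2}<\infty$.
That is, $K\in\Hm$.\qed

\end{document}
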